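\documentclass{amsart}
\usepackage{a4wide, amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rrel}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cont}{2^{\aleph_0}}
\renewcommand{\r}{\mathbf{r}}

\begin{document}

\title{The number of ends of a semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated semigroup has either countably many or $\cont$ ends, answering a question of Craik, Gray, Kilibarda, Mitchell and Ru\v skuc. We obtain the sharp form of Hopf's Theorem for infinite left cancellative semigroups: the number of ends is $1$, $2$, $\aleph_0$ or $\cont$, and we characterise each case. We also show that, in contrast to Stallings' Theorem for groups, no Borel condition separates the last two cases: among cancellative monoids, having countably many ends is a complete coanalytic property.
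\end{abstract}

\maketitle

\section{Introduction}

By Hopf's Theorem \cite{Hopf}, an infinite finitely generated group has $1$, $2$ or $\cont$ ends, and it has two precisely when it is virtually cyclic. By Stallings' Theorem \cite{Stallings}, it has $\cont$ ends precisely when it splits over a finite subgroup and is not virtually cyclic. For semigroups there are two notions of end. Jackson and Kilibarda \cite{JK} use the undirected Cayley graph, and possible analogues of Stallings' Theorem in that setting are discussed in \cite{KMC}. Craik, Gray, Kilibarda, Mitchell and Ru\v skuc \cite{CGKMR} keep the directions of the edges and use Zuther's ends of digraphs \cite{Zuther}. This paper is about the second notion.

The version of Hopf's Theorem in \cite[Theorem 3.7]{CGKMR} says that an infinite finitely generated left cancellative semigroup has $1$, $2$ or at least $\aleph_0$ ends. The semigroups with one end are classified in Craik's thesis \cite{Craik}. It is left open in \cite{CGKMR}, both in general and for left cancellative semigroups, whether the number of ends can lie strictly between $\aleph_0$ and $\cont$. We settle this question, and then ask what distinguishes $\aleph_0$ from $\cont$.

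In Section \ref{sec:general} we prove that if a finitely generated semigroup has uncountably many ends, then its poset of ends contains an antichain of size $\cont$ or a copy of the real line. In Section \ref{sec:left} we show that an infinite finitely generated left cancellative semigroup has $1$, $2$, $\aleph_0$ or $\cont$ ends. The last case occurs exactly when a maximal subgroup has infinitely many ends, or the poset of $\rrel$-classes or its dual contains one of three explicit posets. This criterion asks for an infinite configuration, and one would prefer a condition on finitely many elements, such as a splitting. In Section \ref{sec:complex} we prove that no such condition exists, even for submonoids of groups. Section \ref{sec:examples} contains examples.

The rest of this section sets out the notation and the facts about posets that we need. Results of \cite{CGKMR} are numbered as in the arXiv version.

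We write $\N=\{0,1,2,\ldots\}$. Paths in a digraph $\Gamma$ are directed and may have length $0$. A sequence $(v_0,v_1,\ldots)$ of distinct vertices is a \emph{ray} if every $(v_i,v_{i+1})$ is an edge, and an \emph{anti-ray} if every $(v_{i+1},v_i)$ is an edge. For rays or anti-rays $\r$ and $\r'$, we write $\r\preccurlyeq\r'$ if infinitely many pairwise disjoint paths lead from $\r$ to $\r'$. Equivalently, every finite set of vertices is avoided by some path from $\r$ to $\r'$. This relation is a preorder \cite{Zuther}. Its equivalence classes are the \emph{ends} of $\Gamma$, and they form a poset $\Omega\Gamma$. We write $\Omega^+\Gamma$ for the subposet of ends containing a ray. If $\Gamma^*$ is $\Gamma$ with its edges reversed, then the ends of $\Gamma$ containing an anti-ray form a poset dual to $\Omega^+\Gamma^*$. We use the fact that an infinite walk visiting each vertex finitely often has a subsequence which is a ray \cite[Lemma 1.1]{CGKMR}.

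If a semigroup $S$ is generated by a finite set $A$, then its right Cayley graph $\Gamma_r(S,A)$ has vertex set $S$ and edges $(s,sa)$ for $s\in S$ and $a\in A$. Up to isomorphism the poset $\Omega S=\Omega\Gamma_r(S,A)$ does not depend on $A$ \cite[Corollary 2.3]{CGKMR}. For a group it is the usual set of ends.

Let $P$ be a countable poset and let $P^*$ be its dual. We say that $P$ \emph{contains} a poset $Q$ if $Q$ is isomorphic to a subset of $P$ with the induced order. An \emph{order ideal} of $P$ is a non-empty downward closed subset in which any two elements have an upper bound. We write $\J(P)$ for the set of order ideals with no greatest element, ordered by inclusion. These are exactly the downward closures of strictly increasing infinite sequences. If $Q\subseteq P$, then taking downward closures embeds $\J(Q)$ in $\J(P)$. Three posets play a special role:
\begin{itemize}
\item the binary tree $\B$ of finite words over $\{0,1\}$, ordered by the prefix relation;
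\item the chain $\Q$ of rational numbers;
\item the set $\D=\{(n,q): n\in\N,\ q\in 2^{-n}\Z,\ 0\le q<1\}$, ordered componentwise.
\end{itemize}
The following lemma is due to Pouzet and Zaguia \cite{PZ}. We include a proof for this form of the poset $\D$.

\begin{lem}\label{lem:chain}
If a poset $P$ has a strictly increasing family $(I_q)_{q\in\Q}$ of order ideals, then $P$ contains $\Q$ or $\D$.
\end{lem}
\begin{proof}
Since every countable chain embeds in every open interval of $\Q$, any such interval contains rationals $a_q<b_q$ $(q\in\Q)$ with $b_q<a_{q'}$ whenever $q<q'$.

Suppose first that $I_b$ contains an upper bound for $I_a$ whenever $a<b$. Take $a_q$ and $b_q$ as above, and let $p_q\in I_{b_q}$ be an upper bound for $I_{a_q}$. If $q<q'$, then $p_q\in I_{b_q}\subsetneq I_{a_{q'}}$. Hence $p_{q'}$ lies above $p_q$ and outside $I_{b_q}$, and so $p_q<p_{q'}$. Thus $P$ contains $\Q$.

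Otherwise there are $a<b$ such that no element of $I_b$ is an upper bound for $I_a$. Take all the $a_q$ and $b_q$ between $a$ and $b$. List $\D$ in lexicographic order, which has type $\omega$. We choose $p_d\in I_{b_q}$ for each $d=(n,q)$ in turn. The elements already chosen have an upper bound $c\in I_b$, and there is $e\in I_a$ with $e\not\le c$. Let $p_d\in I_{b_q}$ be an upper bound for $e$, for some element of $I_{b_q}\setminus I_{a_q}$, and for all the earlier $p_{(n',q')}$ with $q'\le q$.

By construction, $d'\le d$ in $\D$ implies $p_{d'}\le p_d$. Conversely, suppose that $p_{d'}\le p_d$, where $d'=(n',q')$ and $d=(n,q)$. No chosen element lies below one chosen earlier, so $n'\le n$. If $q<q'$, then $p_{d'}\in I_{b_q}\subseteq I_{a_{q'}}$, contrary to the choice of $p_{d'}$. Hence $d'\le d$, and $P$ contains $\D$.
\end{proof}

We combine this lemma with the usual perfect set argument. A related theorem of Milner and Pouzet, for posets whose set of order ideals is topologically closed, is reported in \cite{PSZ}.

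\begin{prop}\label{prop:three}
For a countable poset $P$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\J(P)$ is uncountable;
\item[\rm(ii)] $P$ contains $\B$, $\Q$ or $\D$;
\item[\rm(iii)] $\J(P)$ contains an antichain of size $\cont$ or a chain isomorphic to $\R$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (iii) implies (i). The infinite branches of $\B$ form an antichain of size $\cont$ in $\J(\B)$. The sets $\{q\in\Q:q<x\}$, and likewise the sets $\{(n,q)\in\D:q<x\}$, form a chain isomorphic to $\R$ as $x$ ranges over the real interval $(0,1)$. So (ii) implies (iii).

Assume (i). A \emph{cell} is the set of all members of $\J(P)$ that include one given finite subset of $P$ and are disjoint from another. Call $I\in\J(P)$ \emph{heavy} if every cell to which it belongs is uncountable. There are only countably many cells, so all but countably many members of $\J(P)$ are heavy.

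Suppose that the heavy members of some uncountable cell form a chain. If $x_0,x_1,\ldots$ is a list of $P$, then $I\mapsto\sum_{x_n\in I}2^{-n}$ embeds this uncountable chain in $\R$. Every uncountable set of reals contains a copy of $\Q$, and so (ii) follows from Lemma \ref{lem:chain}.

We may therefore assume that every uncountable cell has two incomparable heavy members. For $u\in\B$ we define an element $p_u\in P$ and an uncountable cell $N_u$ all of whose members contain $p_u$. For the empty word $u$, choose $p_u$ lying in uncountably many members of $\J(P)$, and let $N_u$ consist of these members. Given $p_u$ and $N_u$, take incomparable heavy $I_0,I_1\in N_u$. For $i=0,1$ let $p_{ui}\in I_i$ be an upper bound for $p_u$ and some element of $I_i\setminus I_{1-i}$. Then $p_{ui}\notin I_{1-i}$, and so $p_u<p_{ui}$. The cell
\[
N_{ui}=\{I\in N_u: p_{ui}\in I,\ p_{u(1-i)}\notin I\}
\]
contains $I_i$, and is therefore uncountable.

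If $v$ begins with $ui$ and $w$ begins with $u(1-i)$, then any member of $N_v$ contains $p_v$ and omits $p_{u(1-i)}$, so it omits $p_w$. Hence $p_w\not\le p_v$. It follows that $u\mapsto p_u$ embeds $\B$ in $P$.
\end{proof}

\section{The possible numbers of ends of a semigroup}\label{sec:general}

In this section we show that the ends containing a ray are the order ideals of a suitable poset. This does not use the multiplication, so let $\Gamma$ be any countable digraph. Fix finite sets $F_0\subseteq F_1\subseteq\cdots$ whose union is the vertex set. Let $Q(\Gamma)$ be the set of pairs $(n,v)$, where $n\in\N$ and $v$ is a vertex outside $F_n$. Put $(n,v)<(m,w)$ if $n<m$ and some path from $v$ to $w$ avoids $F_n$. This makes $Q(\Gamma)$ a countable poset.

\begin{lem}\label{lem:Q}
The posets $\Omega^+\Gamma$ and $\J(Q(\Gamma))$ are isomorphic.
\end{lem}
\begin{proof}
For a ray $\r$, let $J(\r)$ be the set of $(n,v)\in Q(\Gamma)$ such that infinitely many vertices of $\r$ can be reached from $v$ by paths avoiding $F_n$. Since a tail of $\r$ avoids $F_n$, all but finitely many vertices of $\r$ can then be reached in this way. The set $J(\r)$ is non-empty and downward closed. If $(n,v),(m,w)\in J(\r)$ and $l>m,n$, then for every sufficiently late vertex $u$ of $\r$ the pair $(l,u)$ belongs to $J(\r)$ and is strictly above both. Hence $J(\r)\in\J(Q(\Gamma))$.

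Suppose that $\r\preccurlyeq\r'$ and $(n,v)\in J(\r)$. Of infinitely many disjoint paths from $\r$ to $\r'$, all but finitely many avoid $F_n$ and start at a vertex reachable from $v$ outside $F_n$. Their final vertices are distinct, so $(n,v)\in J(\r')$. Conversely, suppose that $J(\r)\subseteq J(\r')$. For every $n$ there is a vertex $v$ of $\r$ with $(n,v)\in J(\r)$, and hence a path from $\r$ to $\r'$ avoiding $F_n$. Thus $\r\preccurlyeq\r'$ if and only if $J(\r)\subseteq J(\r')$.

It remains to show that every $J\in\J(Q(\Gamma))$ has the form $J(\r)$. Let $J$ be the downward closure of $(n_0,v_0)<(n_1,v_1)<\cdots$, and let $p_i$ be a path from $v_i$ to $v_{i+1}$ avoiding $F_{n_i}$. Each vertex lies on only finitely many of the $p_i$. So together they form an infinite walk which visits each vertex finitely often, and this walk has a ray $\r$ as a subsequence. Following the walk shows that $(n_i,v_i)\in J(\r)$ for all $i$, so $J\subseteq J(\r)$. If $(n,v)\in J(\r)$, then some path avoiding $F_n$ leads from $v$ to a vertex of some $p_i$ with $n_i\ge n$. Therefore $(n,v)<(n_{i+1},v_{i+1})$, and so $(n,v)\in J$.
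\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $\Gamma$ be a countable digraph. Then either $\Omega\Gamma$ is countable, or $|\Omega\Gamma|=\cont$ and $\Omega\Gamma$ contains an antichain of size $\cont$ or a chain isomorphic to $\R$. The same is true of $\Omega^+\Gamma$.
\end{thm}
\begin{proof}
There are at most $\cont$ sequences of vertices, so $|\Omega\Gamma|\le\cont$. The statement for $\Omega^+\Gamma$ now follows from Lemma \ref{lem:Q} and Proposition \ref{prop:three}. The statement for $\Omega\Gamma$ follows because this poset is the union of $\Omega^+\Gamma$ and a copy of the dual of $\Omega^+\Gamma^*$.
\end{proof}

\begin{cor}\label{cor:all}
A cardinal is the number of ends of some finitely generated semigroup if and only if it is finite, $\aleph_0$ or $\cont$.
\end{cor}
\begin{proof}
No other cardinal occurs, by Theorem \ref{thm:dichotomy}. Finite semigroups have no ends. Every positive integer is realised by a Rees matrix semigroup \cite[Proposition 5.5]{CGKMR}, $\aleph_0$ by $\N\times\N$ \cite[Example 5.1]{CGKMR}, and $\cont$ by the free monoid of rank two.
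\end{proof}

\section{Hopf's Theorem for left cancellative semigroups}\label{sec:left}

Throughout this section $S$ is a left cancellative semigroup with finite generating set $A$. Write $x\le y$ if $y\in xS^1$, that is, if there is a path from $x$ to $y$ in $\Gamma_r(S,A)$. This preorder induces a partial order on the set $P(S)$ of $\rrel$-classes, which is the reverse of Green's order. For a ray $\r$, let $I(\r)$ be the order ideal of $P(S)$ generated by the classes that $\r$ meets. Either a tail of $\r$ lies in one class, or $\r$ meets infinitely many classes and $I(\r)\in\J(P(S))$. The same alternative holds for anti-rays, with $P(S)^*$ in place of $P(S)$.

\begin{lem}\label{lem:ideals}
The ends containing a ray that meets infinitely many $\rrel$-classes are in bijection with $\J(P(S))$. The ends containing an anti-ray that meets infinitely many $\rrel$-classes are in bijection with $\J(P(S)^*)$.
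\end{lem}
\begin{proof}
If $\r\preccurlyeq\r'$, then infinitely many vertices of $\r$ lie below vertices of $\r'$, and so $I(\r)\subseteq I(\r')$. Thus equivalent rays give the same order ideal.

Suppose that $I(\r)=I(\r')=I\in\J(P(S))$, and let $F\subseteq S$ be finite. Since $I$ is an order ideal with no greatest element, some vertex $v$ of $\r$ is strictly above every element of $F$ whose class is in $I$. There is a path from $v$ to $\r'$. Its vertices are above $v$ and their classes are in $I$, so it avoids $F$. Hence $\r\preccurlyeq\r'$, and by symmetry $\r$ and $\r'$ are equivalent.

Given $I\in\J(P(S))$, choose a strictly increasing sequence generating $I$, and join representatives of consecutive terms by paths. The resulting walk visits each vertex finitely often, and any ray $\r$ which is a subsequence of it satisfies $I(\r)=I$. The argument uses only reachability in the digraph, so the second statement follows by reversing the edges.
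\end{proof}

Let $U$ be the set of regular elements of $S$. We use the following facts from \cite[Proposition 3.2 and Corollary 3.5]{CGKMR}. If $U$ is empty, then every $\rrel$-class is a singleton, and we let $G$ be the trivial group. Otherwise:
\begin{itemize}
\item $S\setminus U$ is an ideal or is empty, so $U$ is generated by $A\cap U$;
\item $U$ is a right group, that is, $U\cong G\times E$ for a group $G$ and a right zero semigroup $E$; here $G$ is finitely generated, $E$ is finite, and $|\Omega U|=|\Omega G|$;
\item each set $xU$ is an $\rrel$-class, and every $\rrel$-class with more than one element has this form.
\end{itemize}
We call $G$ the \emph{group of $S$}. When $S$ is a monoid it is the group of units.

\begin{lem}\label{lem:classes}
If $G$ is finite, then every $\rrel$-class is finite. If $G$ is infinite, then for each $x\in S$ exactly $|\Omega G|$ ends contain a ray or anti-ray lying in $xU$, and different classes give different ends.
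\end{lem}
\begin{proof}
The first statement follows from the facts above. If $u,u'\in U$ and $a\in A$, then $xua=xu'$ if and only if $ua=u'$, and in that case $a\in U$. So $u\mapsto xu$ is an isomorphism from $\Gamma_r(U,A\cap U)$ to the subdigraph induced on $xU$. A path between two elements of an $\rrel$-class stays in that class, and two different classes are not joined by paths in both directions. The second statement follows.
\end{proof}

We can now prove the main result of this section. Parts (i) and (ii) go back to \cite{Craik, CGKMR}; we give a short proof so that the classification is complete.

\begin{thm}\label{thm:hopf}
Let $S$ be an infinite finitely generated left cancellative semigroup with group $G$. Then $|\Omega S|\in\{1,2,\aleph_0,\cont\}$. More precisely:
\begin{enumerate}
\item[\rm(i)] $|\Omega S|=1$ if and only if either $S$ is a right group and $G$ has one end, or $S$ is not a right group and every right ideal of $S$ is cofinite;
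\item[\rm(ii)] $|\Omega S|=2$ if and only if $S$ is a right group and $G$ is virtually cyclic;
\item[\rm(iii)] $|\Omega S|=\cont$ if and only if $G$ has infinitely many ends, or one of $P(S)$ and $P(S)^*$ contains $\B$, $\Q$ or $\D$;
\item[\rm(iv)] $|\Omega S|=\aleph_0$ in all remaining cases.
\end{enumerate}
\end{thm}
\begin{proof}
Write $P=P(S)$. By Lemmas \ref{lem:ideals} and \ref{lem:classes}, $\Omega S$ is uncountable if and only if one of $\Omega G$, $\J(P)$ and $\J(P^*)$ is uncountable. So (iii) follows from Hopf's Theorem, Proposition \ref{prop:three} and Theorem \ref{thm:dichotomy}, and in all other cases $\Omega S$ is countable. If $S$ is a right group, then $|\Omega S|=|\Omega G|$, and the remaining statements are Hopf's Theorem.

Suppose from now on that $S$ is not a right group, and fix $c\in S\setminus U$. Then $y<yc$ for every $y\in S$. Indeed, if $yct=y$ with $t\in S^1$, then $yctc=yc$ and so $ctc=c$, which would make $c$ regular. It suffices to show that if $\Omega S$ is finite then every right ideal is cofinite, and that if every right ideal is cofinite then $|\Omega S|=1$.

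Assume that $\Omega S$ is finite. An idempotent $e$ of $S$ is a left identity, and so $c^ne<c^nec=c^{n+1}\le c^{n+1}e$ for all $n\geq1$. Hence, if $U$ is non-empty, the classes $c^nU$ are distinct. By Lemma \ref{lem:classes}, $G$ is finite and all $\rrel$-classes are finite.

Let $s\in S$. By left cancellativity, $x\mapsto sx$ induces an order embedding of $P$ in itself, and hence an injection of $\J(P)$ into itself. Every order ideal in the image contains the class of $s$. Since $\J(P)$ is finite by Lemma \ref{lem:ideals}, this injection is onto, so every member of $\J(P)$ contains the class of $s$. The set $S\setminus sS^1$ is downward closed, so each of its elements is reached from $A$ by a path inside it. If it were infinite, then it would contain a ray $\r$ by K\H onig's Lemma. As the classes are finite, $I(\r)$ would be a member of $\J(P)$ omitting the class of $s$. This is impossible, so $sS^1$ is cofinite.

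Now assume that every right ideal is cofinite. For each $y\in S$, the set $\{x:x\le y\}$ is disjoint from $ycS^1$ and is therefore finite. Hence the $\rrel$-classes are finite and there are no anti-rays. There is a ray by K\H onig's Lemma. Every ray $\r$ meets every right ideal, so $I(\r)=P$. By Lemma \ref{lem:ideals}, $S$ has exactly one end.
\end{proof}

By Ore's Theorem, a cancellative semigroup that does not embed in a group has two disjoint right ideals. The following corollary therefore extends \cite[Theorem 3.9]{CGKMR}, and its proof uses the same idea.

\begin{cor}
A finitely generated left cancellative semigroup with two disjoint right ideals has $\cont$ ends.
\end{cor}
\begin{proof}
Take $s_0,s_1$ with $s_0S^1\cap s_1S^1=\emptyset$, and for $u=i_1\cdots i_n\in\B$ put $p_u=s_0s_{i_1}\cdots s_{i_n}$. Then $p_u\le p_{u0}$ and $p_u\le p_{u1}$. By left cancellativity $p_{u0}$ and $p_{u1}$ have no common upper bound, which also shows that both inequalities are strict. So $P(S)$ contains $\B$.
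\end{proof}

\section{Cancellative monoids with countably many ends}\label{sec:complex}

In this section we associate to every countably infinite poset $T$ a cancellative monoid $S_T$ on ten generators, which has countably many ends if and only if $T$ has no infinite chain. We then deduce that Theorem \ref{thm:hopf}(iii) cannot be replaced by a Borel condition.

The monoid consists of the elements of a group together with upper bounds for their lengths. Its ends are governed by geodesic rays, much as Busemann points are \cite{WW}. The length function will be arranged so that geodesic rays come from infinite chains in $T$. The difficulty is to do this with finitely many generators. For that we store countably many permutations in a single group element, a device that goes back to B.~H.~Neumann and H.~Neumann \cite{NN}.

We begin with a group action which does not depend on $T$. Let $Y=\N\times\N$ and define $\gamma:Y\to\N$ by $\gamma(c,j)=c$. A \emph{pattern} is a map $Y\to\N$ that differs from $\gamma$ at only finitely many points. List the patterns as $\gamma_1,\gamma_2,\ldots$. Each pattern takes each value infinitely often, so we can fix permutations $\pi_m$ of $Y$ with $\gamma_m\circ\pi_m=\gamma$.

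Let $X=\Z\times Y$. The $i$th \emph{column} of a function $\delta$ on $X$ is the function $\delta_i:y\mapsto\delta(i,y)$. Call $\delta:X\to\N$ \emph{admissible} if each column is either a pattern or identically $0$, and there is $L$ such that $\delta_i=0$ for all $i<-L$ and $\delta_i=\gamma$ for all $i>L$. Let $\kappa$ be the admissible map with $\kappa_i=0$ for $i<0$ and $\kappa_i=\gamma$ for $i\ge0$.

Let $K$ be the direct product of the free group on $\sigma,\tau,\rho$ and an infinite cyclic group $\langle\zeta\rangle$. As a direct product of two infinite finitely generated groups, $K$ has one end. We let $K$ act on $X$ as follows. The element $\zeta$ acts trivially, $\sigma(i,y)=(i+1,y)$, and $\tau$ exchanges $(0,y)$ with $(1,y)$ for every $y$ and fixes all other points. Finally,
\[
\rho(i,y)=\begin{cases}(i,\pi_{-i}(y))&\text{if } i<0,\\ (i,y)&\text{if } i\ge0.\end{cases}
\]
Then $K$ acts on functions on $X$ by $(k\cdot\delta)(x)=\delta(k^{-1}x)$.

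\begin{lem}\label{lem:orbit}
The $K$-orbit of $\kappa$ is the set of all admissible maps.
\end{lem}
\begin{proof}
Composition with $\pi_m^{-1}$ takes $\gamma$ to $\gamma_m$, and composition with $\pi_m$ takes $\gamma_m$ to $\gamma$. So both take patterns to patterns, and $\rho^{\pm1}$ preserve admissibility. The same is clear for the other generators and their inverses.

Let $\delta$ be admissible. The subgroup $\langle\sigma,\tau\rangle$ induces every shift and every finitary permutation of the columns. So we may assume that $\delta_i\ne0$ precisely when $i\ge0$. Suppose that $\delta_i=\gamma_m\ne\gamma$. Exchange columns $i$ and $-m$, apply $\rho^{-1}$, and exchange the two columns again. When $\rho^{-1}$ is applied, column $-m$ is the only non-zero column with a negative index. The effect is therefore to replace $\delta_i$ by $\gamma$ and to change nothing else. After finitely many such steps we reach $\kappa$.
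\end{proof}

Now let $T$ be a countably infinite poset. Let $W$ be the group of finite subsets of $T$ under symmetric difference, written additively. For $w\in W$, let $h(w)$ be the largest size of a chain in $w$. Then $h(w+w')\le h(w)+h(w')$. Also $w$ is a disjoint union of $h(w)$ antichains, obtained by repeatedly removing the minimal elements. Fix a map $\beta:\N\to W$ with $\beta(0)=\emptyset$ whose image is the set of all finite antichains of $T$. Put
\[
B=\{\beta\circ\delta:\delta\text{ is admissible}\}\subseteq W^X,
\]
and let $V$ be the subgroup of $W^X$ generated by $B$. It has exponent $2$, and $K$ acts on it by automorphisms preserving $B$. For $g\in V$, let $|g|$ be the least number of elements of $B$ with sum $g$, and let $\|g\|=\sup_{x\in X}h(g(x))$. Both functions are subadditive and $K$-invariant, and $\|g\|\le|g|$.

\begin{lem}\label{lem:length}
Let $g\in V$. Then:
\begin{enumerate}
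\item[\rm(i)] there are only finitely many $x\in X$ with $h(g(x))\ge2$;
\item[\rm(ii)] $|g|\le\|g\|+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $g=\beta\circ\delta^1+\cdots+\beta\circ\delta^p$ with every $\delta^l$ admissible, and put $f=\beta\circ\gamma$. Let $\varepsilon\in\{0,1\}$ be the parity of $p$, and let $\varepsilon_i\in\{0,1\}$ be the parity of the number of $l$ with $\delta^l_i\ne0$. Each column $g_i$ agrees with $\varepsilon_if$ at all but finitely many points. Moreover, there is $L$ such that $g_i=0$ for $i<-L$ and $g_i=\varepsilon f$ for $i>L$. The values of $f$ are antichains, so (i) follows.

Let $n=\|g\|$. If $n=0$ then $g=0$, so assume that $n\ge1$. For $-L\le i\le L$ choose $m_i\in\{n,n+1\}$ of parity $\varepsilon_i$. We claim that $g_i$ is a sum of $m_i$ functions $\beta\circ\eta$ in which $\eta$ is a pattern. At a point $y$ with $g_i(y)=\varepsilon_if(y)$, give all $m_i$ patterns the value $\gamma(y)$. At each of the finitely many other points, write $g_i(y)$ as a disjoint union of $m_i$ possibly empty antichains, and give the patterns values that $\beta$ sends to these antichains. This proves the claim.

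Choose $m\in\{n+1,n+2\}$ of parity $\varepsilon$, and define $m$ admissible maps as follows. Their columns are $0$ for $i<-L$ and $\gamma$ for $i>L$. For $-L\le i\le L$, their $i$th columns are the $m_i$ patterns just found, together with $m-m_i$ zero columns. The corresponding elements of $B$ have sum $g$, so $|g|\le m\le n+2$.
\end{proof}

Consider the group $(V\rtimes K)\times\Z$, with multiplication
\[
(g,k,n)(g',k',n')=(g+k\cdot g',\,kk',\,n+n'),
\]
and its submonoid
\[
S_T=\{(g,k,n):|g|\le n\}.
\]
By Lemma \ref{lem:orbit}, every $(b,1,1)$ with $b\in B$ has the form $(0,k,0)(\beta\circ\kappa,1,1)(0,k^{-1},0)$. Hence $S_T$ is generated as a semigroup by the ten elements
\begin{equation}\label{eq:gens}
(\beta\circ\kappa,1,1),\qquad(0,1,1),\qquad(0,k^{\pm1},0)\quad(k\in\{\sigma,\tau,\rho,\zeta\}).
\end{equation}
Its group of units is isomorphic to $K$. Since
\[
(g,k,n)^{-1}(g',k',n')=(k^{-1}\cdot(g+g'),\,k^{-1}k',\,n'-n),
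\]
we may identify $P(S_T)$ with the set of pairs $(g,n)$ satisfying $|g|\le n$, ordered by
\[
(g,n)\le(g',n')\iff|g+g'|\le n'-n.
\]

\begin{lem}\label{lem:geodesic}
Let $b_1,b_2,\ldots\in B\cup\{0\}$ and put $g_n=b_1+\cdots+b_n$. If $T$ has no infinite chain, then $n-|g_n|\to\infty$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:length}(ii) it is enough to show that the non-decreasing sequence $n-\|g_n\|$ is unbounded. Suppose that it is constant from $N$ onwards. Then $\|b_{N+1}+\cdots+b_{N+n}\|\ge\|g_{N+n}\|-\|g_N\|=n$. After discarding the first $N$ terms, we may assume that $\|g_n\|=n$ for all $n$.

Choose $x_n\in X$ and a chain $C_n\subseteq g_n(x_n)$ of size $n$. The $n$ antichains $b_1(x_n),\ldots,b_n(x_n)$ cover $C_n$, and each meets it at most once. So each meets it exactly once, and in a different element. In particular, $h(g_2(x_n))=2$ for all $n\ge2$. By Lemma \ref{lem:length}(i), there is $x\in X$ such that $x_n=x$ for infinitely many $n$.

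It follows that for every $m$ there is a sequence $(t_1,\ldots,t_m)$ of distinct, pairwise comparable elements with $t_i\in b_i(x)$. The sets $b_i(x)$ are finite, so K\H onig's Lemma gives an infinite such sequence. This is an infinite chain in $T$, a contradiction.
\end{proof}

\begin{thm}\label{thm:ST}
The cancellative monoid $S_T$ has $\aleph_0$ ends if $T$ has no infinite chain, and $\cont$ ends otherwise.
\end{thm}
\begin{proof}
Write $P=P(S_T)$. There are $\aleph_0$ classes in $P$, and each contributes one end by Lemma \ref{lem:classes}. The second coordinate increases strictly along chains in $P$, so $\J(P^*)$ is empty. By Lemma \ref{lem:ideals}, it remains to count $\J(P)$.

Suppose that $T$ has no infinite chain, and let $I\in\J(P)$. Then $I$ contains a strictly increasing infinite sequence starting at the least element $(0,0)$. Inserting intermediate terms, we obtain $b_1,b_2,\ldots\in B\cup\{0\}$ such that $(g_n,n)\in I$ for all $n$, where $g_n=b_1+\cdots+b_n$. Let $(g,m)\in P$. By Lemma \ref{lem:geodesic}, for large $n$ we have $|g+g_n|\le|g|+|g_n|\le n-m$, and so $(g,m)\in I$. Hence $I=P$, and $|\Omega S_T|=\aleph_0$.

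Suppose instead that $t_0,t_1,\ldots$ are distinct elements of a chain in $T$. Fix $x\in\{0\}\times Y$. By changing the value of $\kappa$ at $x$, we obtain $b_j\in B$ with $b_j(x)=\{t_j\}$. For an infinite set $\Sigma\subseteq\N$, let $g_n$ be the sum of the $b_j$ over the $n$ smallest elements $j$ of $\Sigma$. The sequence $(g_n,n)$ is strictly increasing, so it generates some $I_\Sigma\in\J(P)$. If $j\in\Sigma$, then $|b_j+g_n|\le n-1$ for large $n$, and so $(b_j,1)\in I_\Sigma$. If $j\notin\Sigma$, then $(b_j+g_n)(x)$ is a chain of size $n+1$ for every $n$, and so $(b_j,1)\notin I_\Sigma$. The $I_\Sigma$ are therefore distinct, and $|\Omega S_T|=\cont$.
\end{proof}

Let $A$ be an alphabet of ten letters. The congruences on $A^+$ form a closed subset $\mathcal C$ of $\{0,1\}^{A^+\times A^+}$, which is the analogue for semigroups of the space of marked groups. Any property of $A^+/\theta$ expressed using equations between words, Boolean connectives, and quantifiers over integers, elements and finite sets of elements defines a Borel subset of $\mathcal C$. Being a group with infinitely many ends is such a property. Some other properties of groups are known not to be Borel \cite{WesWil}.

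A subset of a Polish space $Z$ is \emph{coanalytic} if its complement is the projection of a Borel subset of $Z\times\N^{\N}$. It is \emph{complete coanalytic} if, in addition, every coanalytic subset of $\N^{\N}$ is its preimage under some continuous map; it is then not Borel. A \emph{tree} is a prefix-closed set of finite sequences over $\N$. The trees with no infinite branch form a complete coanalytic subset of the space of all trees \cite[Theorem 27.1]{Kechris}.

\begin{thm}\label{thm:complete}
The set of $\theta\in\mathcal C$ such that $A^+/\theta$ is cancellative and has countably many ends is complete coanalytic, and so is the corresponding set for left cancellative semigroups. In particular, no Borel subset of $\mathcal C$ separates the cancellative monoids with $\aleph_0$ ends from those with $\cont$ ends.
\end{thm}
\begin{proof}
Cancellativity and left cancellativity are closed conditions on $\theta$. Let $\Gamma$ be the right Cayley graph of $A^+/\theta$, and let $F_n$ consist of the elements represented by words of length at most $n$. By Lemma \ref{lem:Q} and Proposition \ref{prop:three}, $\Omega\Gamma$ is uncountable if and only if one of $\B$, $\Q$ and $\D$ embeds in $Q(\Gamma)$ or $Q(\Gamma^*)$. Such an embedding is described by a map $\varphi$ from a countable set to $\N\times A^+$. The condition that $\varphi$ describes an embedding is Borel in the pair $(\theta,\varphi)$. So both sets are coanalytic.

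Let $T$ be the set of all finite sequences over $\N$. Given a tree $\Theta$, order $T$ by putting $s<t$ if $s$ is a proper prefix of $t$ and $t\in\Theta$. This poset has an infinite chain if and only if $\Theta$ has an infinite branch. Fix a list $w_0=\emptyset,w_1,w_2,\ldots$ of the finite subsets of $T$. Put $\beta(c)=w_c$ if $w_c$ is an antichain, and $\beta(c)=\emptyset$ otherwise. Then $\beta(c)$ depends only on $\Theta\cap w_c$. Let $\theta(\Theta)$ be the kernel of the homomorphism $A^+\to S_T$ that sends the letters to the generators \eqref{eq:gens}. By Theorem \ref{thm:ST}, $\theta(\Theta)$ lies in either of the two sets if and only if $\Theta$ has no infinite branch. All the assertions will follow once we show that $\Theta\mapsto\theta(\Theta)$ is continuous.

A word over $A$ represents an element $(\sum_l\beta\circ\delta^l,k,n)$, where $k$, $n$ and the admissible maps $\delta^l$ depend only on the word. So two given words are equal in $S_T$ if and only if their values of $k$ and $n$ agree and an equation
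\[
\beta\circ\delta^1+\cdots+\beta\circ\delta^p=0
\]
holds, in which $\delta^1,\ldots,\delta^p$ do not depend on $\Theta$. Define $\varepsilon_i$ as in the proof of Lemma \ref{lem:length}. If some $\varepsilon_i=1$, then the equation fails for every $\Theta$, because $\beta\circ\gamma$ is non-zero at infinitely many points. If every $\varepsilon_i=0$, then the left side vanishes outside a finite subset of $X$ that does not depend on $\Theta$, so the equation involves only finitely many values of $\beta$. In both cases, whether the two words are equal depends only on the intersection of $\Theta$ with a fixed finite set. This proves continuity.
\end{proof}

The monoids $S_T$ have infinite groups of units, and we do not know whether Theorem \ref{thm:complete} remains true for monoids with trivial group of units. We also leave open the other question in \cite[Section 2]{CGKMR}, that of describing all the posets $\Omega S$; Theorem \ref{thm:dichotomy} gives only a necessary condition.

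\section{Examples}\label{sec:examples}

All four values in Theorem \ref{thm:hopf} are attained by cancellative monoids, namely by $\N$, $\Z$, $\N\times\N$ and the free monoid of rank two. We finish by showing that none of $\B$, $\Q$ and $\D$ can be omitted from part (iii), and that $P(S)^*$ cannot be omitted either. In each example the group of units has at most two ends. Note that $\Q$, $\B^*$ and $\D^*$ all have infinite descending chains.

\begin{ex}
If $S$ is the free monoid of rank two, then $P(S)\cong\B$. This poset has no infinite descending chain, and no two incomparable elements have an upper bound. So it contains none of $\Q$, $\D$, $\B^*$ and $\D^*$.
\end{ex}

The remaining examples are built from the Baumslag--Solitar group $\Lambda=\Z[\frac12]\rtimes\Z$, with multiplication $(q,n)(q',n')=(q+2^nq',n+n')$.

\begin{ex}
The monoid $S=\{(q,n)\in\Lambda:q\ge0\}$ is generated by $(1,0)$ and $(0,\pm1)$, and its group of units is infinite cyclic. Here $(q,n)\le(q',n')$ if and only if $q\le q'$. So $P(S)$ is the chain of non-negative dyadic rationals. It contains $\Q$, but neither $\B$ nor $\D$ nor their duals.
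\end{ex}

\begin{ex}
Let $S$ be the submonoid of $\Lambda$ generated by $(1,0)$ and $(0,-1)$. Its elements are the $(q,-n)$ with $n\in\N$ and $q\in2^{-n}\N$, and $(q,-n)\le(q',-n')$ if and only if $n\le n'$ and $q\le q'$. So $P(S)$ contains $\D$ and has no infinite descending chain.

Suppose that $u\mapsto(q_u,-n_u)$ embeds $\B$ in $P(S)$. The images of the words $0$ and $1$ are incomparable, so we may assume that $q_0>q_1$. If $u$ begins with $0$, then $q_u>q_1$ and the image of $u$ is not above that of $1$, so $n_u<n_1$. The images of these words then lie in finitely many chains. This is impossible, since they include an infinite antichain. Hence $P(S)$ does not contain $\B$.
\end{ex}

The last example has only countably many ends containing a ray, but $\cont$ ends altogether.

\begin{ex}
Let $M=\{(q,-n):n\in\N,\ q\in2^{-n}\Z\}$, the submonoid of $\Lambda$ generated by $(\pm1,0)$ and $(0,-1)$. We have $(q,n)^{-1}(q',n')\in M$ if and only if $q+2^n\Z\subseteq q'+2^{n'}\Z$. Let $C$ be the poset of all these cosets under inclusion. The cosets contained in $\Z$ form a copy of $\B^*$. The cosets containing any given one form a cofinal chain of type $\omega$, so $\J(C)=\{C\}$.

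Let the generator of $\Z$ act on $\Lambda\times\Lambda$ by exchanging the factors, and put
\[
S=\{(\lambda,\mu,k)\in(\Lambda\times\Lambda)\rtimes\Z: k>0,\text{ or }k=0\text{ and }\lambda\in M\}.
\]
Since $(1,\mu,0)(1,1,1)(1,\lambda,0)=(\lambda,\mu,1)$, the monoid $S$ is generated by $M\times\Lambda\times\{0\}$ and $(1,1,1)$, and so it is finitely generated. Its group of units is isomorphic to $\Z\times\Lambda$, which has one end.

Elements with different values of $k$ are ordered by $k$. For a fixed $k$, the order is that of the cosets determined by $\lambda$ if $k$ is even, and by $\mu$ if $k$ is odd. Thus $P(S)$ is the ordinal sum $\omega+C+C+\cdots$. It follows that $\J(P(S))$ is countable, while $P(S)^*$ contains $\B$. By Lemmas \ref{lem:ideals} and \ref{lem:classes} only countably many ends contain a ray, and by Theorem \ref{thm:hopf} we have $|\Omega S|=\cont$.
\end{ex}

\end{document}
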